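\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[title]{appendix}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{assump}{Assumption}

\newcommand{\bw}{\mathbf{w}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Gh}{\hat{\mathcal{G}}_{\mathbf{z}}}
\newcommand{\TV}{\mathcal{E}_{\operatorname{TV}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nrm}[1]{\Vert #1\Vert_2}

\begin{document}

\title{Power and Accuracy of Random-Walk Two-Sample Testing \\ by Total Variation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A local two-sample test reports the neighborhoods in which one density exceeds another. Landa, Qu, Chang, and Kluger introduced such a test based on a random walk over the sample, and bounded its power and accuracy for every sample size. We give a shorter proof of their theorem, for the same test and with the same constants. The original argument builds two approximations: one of the walk's distributions in total variation, and a more laborious one of the normalized test statistics. We show that the second can be dispensed with. Up to centering, the numerator of the statistic is the probability that the walk ends at a point labeled $1$, so total variation already controls whether the threshold is crossed. We also recover the consistency guarantees, with a better constant in one regime, and prove the minimax lower bound by a single covariance estimate.
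\end{abstract}

\section{Introduction}
When two samples turn out to have different distributions, the next question is usually where the difference lies. Suppose that each of $n$ independent observations receives a label $z_i\sim\operatorname{Bernoulli}(p)$, where $p\in(0,1)$ is known, and a location $x_i$ drawn from the density $f_{z_i}$. The task of \textit{local two-sample testing} is to find, at a prescribed significance level, neighborhoods in which $f_1>f_0$.

One approach is to regress the labels on the locations~\cite{kim}. Another is to scan over a family of candidate regions~\cite{kulldorff}. When the family is large, it is customary to scan only over a net~\cite{ADH,ACD}. In~\cite{ACD}, for instance, the net is taken with respect to the Euclidean distance between indicator vectors normalized to unit length.

Landa, Qu, Chang, and Kluger~\cite{LQCK} replaced regions by the distributions of a random walk on a graph over the sample, and selected finitely many walk times for the scan. Their main theorem~\cite[Theorem~8]{LQCK} bounds the power and the accuracy of the resulting test. It yields consistency at signal strength of order $\sqrt{\log n}$, a rate that they complement with a minimax lower bound~\cite[Theorems~9 and~10]{LQCK}. Subsequent papers on local or graph-based two-sample testing, such as~\cite{zhou,concha,green}, study other procedures, and we know of no other proof of these theorems.

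The longest step in the proof of the main theorem is to show that the selected times approximate the statistic at all other times, from both sides and for arbitrary labels~\cite[Appendix~F.2]{LQCK}. This step passes to unit vectors, proves a lemma and a corollary on the effect of normalization on distances, and then treats short and long walks separately. A much easier estimate, in total variation, is proved alongside it and used only for the accuracy bound.

In this work, we derive both power and accuracy from the easier estimate. The reason is that the average label under a distribution is the probability of one event, the set of points labeled $1$. The total variation estimate itself, and the idea of counting the selected times by the geometric growth of norms, are due to~\cite{LQCK}, and we reprove both. Apart from standard linear algebra, the only result that we quote is Hoeffding's inequality. Our contributions are the following.
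\begin{enumerate}
\item \textbf{Power and accuracy.} We prove~\cite[Theorem~8]{LQCK} without a net of statistics and without comparing normalized vectors. Their place is taken by the two chains of inequalities in the proof of Lemma~\ref{lem:cross}. This also saves a quarter of the discretization error, which lets us absorb an off-by-one error in the original count of the selected times (Remark~\ref{rem:count}).
\item \textbf{Consistency.} We obtain all three cases of~\cite[Theorem~9]{LQCK} from one estimate, and lower the constant $\sqrt{0.5+\delta}$ in the third case to $\sqrt{0.5+\delta/2}$.
\item \textbf{Minimax rate.} We prove a finite-sample form of~\cite[Theorem~10]{LQCK} by applying the classical second-moment method~\cite{maze,ABDL} to the block construction of~\cite{LQCK}. This avoids having to identify an optimal test, a step at which the original argument has a gap (Remark~\ref{rem:opt}).
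\end{enumerate}

\section{Problem formulation and main results}
The framework and the test described in this section are those of~\cite{LQCK}. The points $x_1,\ldots,x_n$ are held fixed, so that $\bz=[z_1,\ldots,z_n]$ has independent entries in $\{0,1\}$, with
\[
\mathbb{E}[z_i]=p+s_i,\qquad s_i=p(1-p)\frac{f_1(x_i)-f_0(x_i)}{pf_1(x_i)+(1-p)f_0(x_i)}\in[-p,1-p].
\]
We write $\bs=[s_1,\ldots,s_n]$.

\subsection{Problem formulation}
\subsubsection{Random-walk distributions}
Locality is encoded by a weighted graph on the sample, with adjacency matrix $W\in\mathbb{R}^{n\times n}$.
\begin{assump}\label{assump:W}
The matrix $W$ is a function of $x_1,\ldots,x_n$ alone. It is symmetric and positive semidefinite, and its rows are probability vectors.
\end{assump}
Let $W_i^t$ be the $i$th row of $W^t$, and let $\F=\{W_i^t:\ 1\le i\le n,\ t=1,2,\ldots\}$. Denote the connected components of the graph by $\mathcal{C}_1,\ldots,\mathcal{C}_L$ and their sizes by $n_1,\ldots,n_L$. Let $\lambda_2^{(\ell)}$ be the second largest eigenvalue of the block of $W$ indexed by $\mathcal{C}_\ell$, taken to be $0$ if $n_\ell=1$, and put $\lambda_{<1}=\max_\ell\lambda_2^{(\ell)}$. The total variation distance between probability vectors is
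\begin{equation}\label{eq:TV}
\TV(\bv,\bw)=\frac12\Vert\bv-\bw\Vert_1=\max_{A\subseteq\{1,\ldots,n\}}\ \sum_{j\in A}(w_j-v_j).
\end{equation}

\subsubsection{Hypotheses and risks}
For $\mathcal{G}\subseteq\F$, $\bw\in\F$, and $\gamma\ge0$, the null and alternative hypotheses are
\[
H_0(\mathcal{G}):\ \langle\bv,\bs\rangle\le0\ \text{ for all }\bv\in\mathcal{G},\qquad\qquad
H_1(\bw,\gamma):\ \langle\bw,\bs\rangle>\gamma\nrm{\bw}.
\]
A local test outputs a set $\Gh\subseteq\F$. The associated binary test has $Q_\bz=1$ if $\Gh$ is nonempty, and $Q_\bz=0$ otherwise. The error in locating $\bw$ is $D_\bz(\bw)=\inf_{\bv\in\Gh}\TV(\bv,\bw)$, with $D_\bz(\bw)=1$ if $\Gh$ is empty. The global and local risks are, respectively,
\begin{align*}
R_\F^{(n)}(Q_\bz,\gamma)&=\sup_{H_0(\F)}\Pr\{Q_\bz=1\}+\sup_{\bw\in\F}\,\sup_{H_1(\bw,\gamma)}\Pr\{Q_\bz=0\},\\
r_\F^{(n)}(\Gh,\gamma)&=\sup_{\mathcal{G}\subseteq\F}\,\sup_{H_0(\mathcal{G})}\Pr\{\Gh\cap\mathcal{G}\ne\emptyset\}+\sup_{\bw\in\F}\,\sup_{H_1(\bw,\gamma)}\mathbb{E}[D_\bz(\bw)].
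\end{align*}
A supremum over a hypothesis ranges over the pairs $f_0,f_1$ satisfying it, and is $0$ if there are none. A test is \textit{globally} or \textit{locally consistent} for $\{\gamma_n\}$ if the corresponding risk at $\gamma_n$ tends to $0$. Taking $\mathcal{G}=\F$ and noting that $D_\bz(\bw)\ge1-Q_\bz$ shows that $R_\F^{(n)}\le r_\F^{(n)}$, so local consistency is the stronger notion.

\subsection{Method and main results}
\subsubsection{Testing procedure}
Fix $\eps,\alpha\in(0,1)$, and set
\begin{equation}\label{eq:TK}
\rho_\ell=1+\frac{\eps^2}{n_\ell},\qquad
T_\ell=\left\lceil\frac{\log(n_\ell/\eps)}{\log(1/\lambda_2^{(\ell)})}\right\rceil,\qquad
K_\ell=\left\lceil\frac{\log n_\ell}{\log\rho_\ell}\right\rceil.
\end{equation}
In the degenerate cases we take $T_\ell=1$ if $\lambda_2^{(\ell)}=0$, and $K_\ell=1$ if $n_\ell=1$.

For $i\in\mathcal{C}_\ell$, walk times are selected as follows~\cite[Algorithm~2]{LQCK}. Start from $\tau=T_\ell$. While $\tau>1$, replace $\tau$ by the least $t\in\{1,\ldots,\tau-1\}$ such that
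\begin{equation}\label{eq:rule}
\nrm{W_i^{t+1}}^2\le\rho_\ell\nrm{W_i^\tau}^2;
\end{equation}
the value $t=\tau-1$ always qualifies. Write $1=t_1<\cdots<t_{M_i}=T_\ell$ for the times visited, suppressing their dependence on $i$. Let $\widetilde{\F}$ consist of all the resulting distributions $W_i^{t_j}$, and let $N=\sum_{i=1}^nM_i$. The test is
\begin{equation}\label{eq:test}
\Gh=\{\bv\in\widetilde{\F}:\ \mathcal{S}(\bv)>\theta\},\qquad
\mathcal{S}(\bv)=\frac{\langle\bv,\bz\rangle-p}{\nrm{\bv}},\qquad
\theta=\sqrt{0.5\log(N/\alpha)}.
\end{equation}

\subsubsection{Theoretical guarantees}
The bounds of~\cite{LQCK} are expressed through the quantity
\begin{equation}\label{eq:h}
h(\eps)=\eps+\sqrt{0.5\log(B/\alpha)},\qquad B=\sum_{\ell=1}^Ln_\ell\min\{T_\ell,K_\ell\}.
\end{equation}
Suppose that $H_1(\bw,\gamma)$ holds with $\gamma>h(\eps)$. We will show that, except with probability at most $\exp[-2(\gamma-h(\eps))^2]$, the test outputs a distribution within total variation distance $\eps\nrm{\bw}/2$ of $\bw$. This gives the main theorem, Theorem~\ref{thm:power} in Section~\ref{sec:analysis}. Theorem~\ref{thm:consistency} deduces local consistency for every $W$ when $\liminf\gamma_n/\sqrt{\log n}>1$, and Theorem~\ref{thm:minimax} in Section~\ref{sec:minimax} shows that the rate $\sqrt{\log n}$ cannot be improved.

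\section{Analysis of the method}
\subsection{Preliminaries}
We begin with familiar facts on return probabilities; see~\cite{LP} for background. Fix $i\in\mathcal{C}_\ell$. Every $W_i^t$ is a probability vector supported on $\mathcal{C}_\ell$, and in particular $\nrm{W_i^t}\le1$. The block of $W$ on $\mathcal{C}_\ell$ is irreducible, stochastic, and positive semidefinite. Hence, it has eigenvalues $1=\lambda_1^{(\ell)}>\lambda_2^{(\ell)}\ge\cdots\ge0$ and orthonormal eigenvectors $\psi_1,\ldots,\psi_{n_\ell}$, with $\psi_1$ constant. Therefore,
\[
q(k):=W^k_{i,i}=\frac1{n_\ell}+\sum_{r=2}^{n_\ell}\psi_r[i]^2(\lambda_r^{(\ell)})^k
\]
is nonincreasing in $k$. By symmetry, $\langle W_i^t,W_i^\tau\rangle=q(t+\tau)$. It follows that $\nrm{W_i^t}^2=q(2t)$ is nonincreasing in $t$, that
\begin{equation}\label{eq:norm}
\frac1{n_\ell}\le\nrm{W_i^t}^2\le\frac1{n_\ell}+(\lambda_2^{(\ell)})^{2t},
\end{equation}
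and that, for $t\le\tau$,
\begin{equation}\label{eq:dist}
\nrm{W_i^t-W_i^\tau}^2=q(2t)-2q(t+\tau)+q(2\tau)\le\nrm{W_i^t}^2-\nrm{W_i^\tau}^2.
\end{equation}

Next, Hoeffding's inequality~\cite{hoeffding} states that a sum of independent variables with values in intervals of lengths $c_j$ exceeds its mean by at least $x>0$ with probability at most $\exp(-2x^2/\sum_jc_j^2)$. Applying it to $\pm\sum_jw_jz_j$ gives, for either sign and for all $\bw\in\F$ and $u>0$,
\begin{equation}\label{eq:hoeffding}
\Pr\left\{\pm\left(\mathcal{S}(\bw)-\frac{\langle\bw,\bs\rangle}{\nrm{\bw}}\right)\ge u\right\}\le e^{-2u^2}.
\end{equation}

\subsection{Power, accuracy, and consistency}\label{sec:analysis}
The first step is to round an arbitrary walk time to a selected one. The total variation bound below is the easier half of~\cite[Lemma~5]{LQCK}.

\begin{lem}[Rounding the walk time]\label{lem:round}
For every $\bw=W_i^t$ with $i\in\mathcal{C}_\ell$, there is $\bv\in\widetilde{\F}$, not depending on the labels, such that
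\[
\TV(\bv,\bw)\le\frac\eps2\nrm{\bw}\qquad\text{and}\qquad\nrm{\bv}\le\left(1+\frac{\eps^2}{2n_\ell}\right)\nrm{\bw}.
\]
\end{lem}
\begin{proof}
If $t=1$, take $\bv=\bw$. If $t_{j-1}<t\le t_j$, take $\bv=W_i^{t_j}$; monotonicity and~\eqref{eq:rule} give $\nrm{\bv}^2\le\nrm{\bw}^2\le\rho_\ell\nrm{\bv}^2$. If $t>T_\ell$, take $\bv=W_i^{T_\ell}$; since $(\lambda_2^{(\ell)})^{T_\ell}\le\eps/n_\ell$, both squared norms lie in $[1/n_\ell,\rho_\ell/n_\ell]$ by~\eqref{eq:norm}. In all cases the squared norms are within a factor $\rho_\ell$ of each other, which gives the second claim. The first follows from the Cauchy--Schwarz inequality and~\eqref{eq:dist}:
\[
\Vert\bv-\bw\Vert_1^2\le n_\ell\nrm{\bv-\bw}^2\le n_\ell\left|\nrm{\bv}^2-\nrm{\bw}^2\right|\le\eps^2\nrm{\bw}^2.\qedhere
\]
\end{proof}

The test depends on $\mathcal{S}(\bv)$ only through the inequality $\langle\bv,\bz\rangle-p>\theta\nrm{\bv}$, and Lemma~\ref{lem:round} controls each of its sides. This is the point of the next lemma.

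\begin{lem}[Crossing the threshold]\label{lem:cross}
Let $\bw$ and $\bv$ be as in Lemma~\ref{lem:round}. For any labels, if $\mathcal{S}(\bw)>\theta+3\eps/4$, then $\bv\in\Gh$.
\end{lem}
\begin{proof}
By~\eqref{eq:norm} and $\langle\bw,\bz\rangle\le1$, we have
\[
\sqrt{n_\ell}\ge1/\nrm{\bw}\ge\mathcal{S}(\bw)>\theta+\eps/2\ge\sqrt{2\theta\eps},
\]
so that $\theta\eps^2/(2n_\ell)\le\eps/4$. Using~\eqref{eq:TV} with $A=\{j:z_j=1\}$, and then Lemma~\ref{lem:round},
\[
\langle\bv,\bz\rangle-p\ \ge\ \langle\bw,\bz\rangle-p-\TV(\bv,\bw)\ >\ \left(\theta+\frac\eps4\right)\nrm{\bw}\ \ge\ \theta\nrm{\bv}.\qedhere
\]
\end{proof}

To express the result in terms of $h(\eps)$ rather than $\theta$, it remains to count the selected times.

\begin{lem}[Number of selected times]\label{lem:count}
We have $M_i\le\min\{T_\ell,K_\ell+1\}$ for all $i\in\mathcal{C}_\ell$, and $\theta+3\eps/4\le h(\eps)$.
\end{lem}
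The short computation is given in Appendix~\ref{app:count}. We can now prove the main theorem.

\begin{thm}[Power and accuracy]\label{thm:power}
Let $W$ satisfy Assumption~\ref{assump:W}, let $\eps,\alpha\in(0,1)$, and consider the test~\eqref{eq:test}. For all $\bw\in\F$, all $\gamma>h(\eps)$, and all $f_0,f_1$ satisfying $H_1(\bw,\gamma)$,
\begin{align*}
\Pr\{Q_\bz=1\}&\ge1-\exp\left[-2(\gamma-h(\eps))^2\right],\\
\mathbb{E}[D_\bz(\bw)]&\le\eps\cdot\min\left\{\frac{1-p}{2\gamma},\frac12\right\}+\exp\left[-2(\gamma-h(\eps))^2\right].
\end{align*}
The statement remains true with $h(\eps)$ replaced throughout by $\theta+3\eps/4$.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:count}, it suffices to prove the version with $h_*=\theta+3\eps/4$. By~\eqref{eq:hoeffding}, the event $\mathcal{S}(\bw)>h_*$ fails with probability at most $\exp[-2(\gamma-h_*)^2]$. On this event, Lemmas~\ref{lem:round} and~\ref{lem:cross} give $Q_\bz=1$ and $D_\bz(\bw)\le\eps\nrm{\bw}/2$. Off this event, $D_\bz(\bw)\le1$. Finally, $\nrm{\bw}\le1$ and $\gamma\nrm{\bw}<\langle\bw,\bs\rangle\le1-p$.
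\end{proof}

\begin{remark}\label{rem:count}
The bound stated in~\cite[Lemma~7]{LQCK} is $M_i\le\min\{T_\ell,K_\ell\}$. It can fail by one, because the final move to time $1$ need not increase the squared norm by the factor $\rho_\ell$. For a connected graph with $n=2$ and $\eps=\lambda_2^{(1)}=0.95$, the selected times are $1,2,15$, whereas $K_1=2$. Theorem~\ref{thm:power} shows that the original formula~\eqref{eq:h} is nevertheless valid.
\end{remark}

Letting $n$ grow leads to the following theorem, which is proved in Appendix~\ref{app:consistency}.

\begin{thm}[Local consistency]\label{thm:consistency}
Fix $\eps\in(0,1)$, let $\alpha=1/\log n$, and put $c=\liminf_{n\to\infty}\gamma_n/\sqrt{\log n}$. The test~\eqref{eq:test} is locally consistent for $\{\gamma_n\}$ in each of the following cases:
\begin{enumerate}
\item $c>1$.
\item $c>\sqrt{(1+\delta)/2}$ and $\liminf_{n\to\infty}n^\delta(1-\lambda_{<1})>0$, for some $\delta\ge0$.
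\end{enumerate}
\end{thm}
The first case is part~1 of~\cite[Theorem~9]{LQCK}. The second gives part~2 when $\delta=0$, and strengthens part~3 when $\delta>0$.

\subsection{Impossibility and the minimax rate}\label{sec:minimax}
Let $\mathcal{W}$ be the class of matrices satisfying Assumption~\ref{assump:W}, and consider the minimax risk
\[
\widetilde{R}^{(n)}(\gamma)=\min_{Q_\bz}\sup_{W\in\mathcal{W}}R_\F^{(n)}(Q_\bz,\gamma),
\]
where the minimum is over all maps $\{0,1\}^n\to\{0,1\}$. As is implicit in~\cite[Appendix~J]{LQCK}, the values of the densities at the sample points are taken to be unrestricted. This is the case, for example, for distinct points in Euclidean space.

\begin{thm}[Minimax lower bound]\label{thm:minimax}
Let $\gamma\ge0$, and suppose that $m=\lfloor\gamma^2/(1-p)^2\rfloor+1$ is at most $n$. There is $W\in\mathcal{W}$ for which every test satisfies
\begin{equation}\label{eq:lower}
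R_\F^{(n)}(Q_\bz,\gamma)\ge1-\frac{1}{2\sqrt{\lfloor n/m\rfloor\,p^m}}.
\end{equation}
Consequently, if $\limsup_{n\to\infty}\gamma_n/\sqrt{\log n}<(1-p)/\sqrt{\log(1/p)}$, then $\widetilde{R}^{(n)}(\gamma_n)\to1$.
\end{thm}
We prove this in Appendix~\ref{app:minimax}, by a Bernoulli version of the calculation for disjoint sets in~\cite[Section~4.1]{ABDL}. Since $W$ is chosen before the test, the bound also applies to tests that know $W$. Together, Theorems~\ref{thm:consistency} and~\ref{thm:minimax} identify $\sqrt{\log n}$ as the minimax rate for both risks.

\begin{remark}\label{rem:opt}
Both here and in~\cite{LQCK}, the null has independent $\operatorname{Bernoulli}(p)$ labels, and each alternative sets all labels in one block to $1$. The original proof asserts that it is optimal to reject exactly when one of these blocks consists of ones. This is not so in general. For $p=1/2$ and three such blocks of size one, the two error probabilities of that test sum to $7/8$, while those of the majority vote sum to $3/4$.
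\end{remark}

\begin{appendices}

\section{Proof of Lemma~\ref{lem:count}}\label{app:count}
Clearly $M_i\le T_\ell$. For $3\le j\le M_i$, the positive integer $t=t_{j-1}-1$ violates~\eqref{eq:rule} with $\tau=t_j$, by minimality of $t_{j-1}$. That is, $\nrm{W_i^{t_{j-1}}}^2>\rho_\ell\nrm{W_i^{t_j}}^2$. If $M_i\ge3$, iterating and using~\eqref{eq:norm} gives
\[
1\ge\nrm{W_i^{t_2}}^2>\rho_\ell^{M_i-2}/n_\ell,
\]
so $M_i\le K_\ell+1$. This bound is trivial if $M_i\le2$.

For the second claim, put $\theta_0=\sqrt{0.5\log(B/\alpha)}$. We need $\theta\le\theta_0+\eps/4$, so we may assume that $N>B$. An isolated vertex contributes $1$ to both $N$ and $B$. On every other component, $K_\ell\ge n_\ell\log(n_\ell)/\eps^2>4/(3\eps)$, and therefore $N\le(1+3\eps/4)B$. Moreover, $N>B$ requires a component with $n_\ell\ge2$ and $T_\ell>K_\ell\ge2$. Hence $B\ge4$ and $\theta_0\ge\sqrt{\log2}>3/4$, which gives
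\[
\theta^2\le\theta_0^2+3\eps/8\le(\theta_0+\eps/4)^2.
\]

\section{Proof of Theorem~\ref{thm:consistency}}\label{app:consistency}
Under $H_0(\mathcal{G})$, each member of $\mathcal{G}\cap\widetilde{\F}$ belongs to $\Gh$ with probability at most $e^{-2\theta^2}=\alpha/N$, by~\eqref{eq:hoeffding}. The union bound and Theorem~\ref{thm:power} then give, for $\gamma_n>\theta+3\eps/4$,
\[
r_\F^{(n)}(\Gh,\gamma_n)\le\frac1{\log n}+\frac{\eps}{2\gamma_n}+\exp\left[-2(\gamma_n-\theta-3\eps/4)^2\right].
\]
It thus suffices to show that $\gamma_n-\theta\to\infty$. From~\eqref{eq:TK}, we have $K_\ell\le1+2n\log(n)/\eps^2$ and $T_\ell\le1+\log(n/\eps)/(1-\lambda_{<1})$. Set $\delta=1$ in the first case of the theorem. In both cases, Lemma~\ref{lem:count} now yields $N=\mathcal{O}(n^{1+\delta}\log n)$. Hence $\limsup\theta/\sqrt{\log n}\le\sqrt{(1+\delta)/2}<c$, as required.

\section{Proof of Theorem~\ref{thm:minimax}}\label{app:minimax}
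Partition the indices into $k=\lfloor n/m\rfloor$ blocks $\mathcal{C}_1,\ldots,\mathcal{C}_k$ of size $m$ and at most one smaller block. Let $W$ average over each block. This is a stochastic matrix and an orthogonal projection, so $W\in\mathcal{W}$, and $\F$ consists of the uniform distributions on the blocks.

Let $P_0$ be the law of the labels when $\bs=0$, which satisfies $H_0(\F)$. For $\ell\le k$, let $A_\ell$ be the event that all labels in $\mathcal{C}_\ell$ equal $1$, and put $P_\ell=P_0(\,\cdot\mid A_\ell)$. This is the law of the labels when $\bs$ equals $1-p$ on $\mathcal{C}_\ell$ and $0$ elsewhere. Since $(1-p)\sqrt m>\gamma$, it satisfies $H_1(\bw,\gamma)$ for $\bw$ uniform on $\mathcal{C}_\ell$.

Under $P_0$, the number $V$ of events $A_\ell$ that occur is binomial, with mean $\mu=kp^m$ and variance at most $\mu$. Any test has variance at most $1/4$, so the Cauchy--Schwarz inequality gives
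\[
1-R_\F^{(n)}(Q_\bz,\gamma)\le\frac1k\sum_{\ell=1}^kP_\ell\{Q_\bz=1\}-P_0\{Q_\bz=1\}=\frac{\operatorname{Cov}_{P_0}(Q_\bz,V)}{\mu}\le\frac1{2\sqrt\mu}.
\]
This proves~\eqref{eq:lower}. Under the condition on $\{\gamma_n\}$, there is $\eta>0$ such that $m\log(1/p)\le(1-\eta)\log n$ for all large $n$. Then $\mu\ge\lfloor n/m\rfloor n^{\eta-1}\to\infty$, so $\liminf\widetilde{R}^{(n)}(\gamma_n)\ge1$. The test that never rejects has risk at most $1$, and the limit is therefore $1$.

\end{appendices}

\end{document}
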